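\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact limits of dark-resonance cooling for a band of vibrational modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far one set of running laser waves, tuned to a dark
resonance, can cool all vibrational modes of trapped ions within a
given frequency band. The treatment is analytical and holds in the
Lamb-Dicke limit. With one upper level, any scheme that cools the band,
however many lower levels it uses, can be replaced by a tripod that
cools at least as fast and heats no faster at every frequency of the
band. This gives the lowest attainable excitation in closed form. A
second upper level removes that limit. With $N$ lower levels and a
linewidth large compared with the vibrational frequencies, the smallest
worst-case ratio of heating to cooling is the Zolotarev number of order
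$2N-3$, which falls exponentially with $N$. We prove the lower bound
and construct schemes that approach it. For the band containing all six
modes of a previously studied pair of $^{138}$Ba$^+$ ions, the limiting
phonon number is $0.333$ for three-level cooling, $0.016$ for the
tripod that the 493-nm and 650-nm lasers provide, and $0.001$ for a
five-level chain.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Quantum logic with trapped ions relies on their collective vibration
\cite{Cir95,Sor99}. Thermal excitation of any mode that couples to the
gate lasers degrades the operation. One would therefore like to cool
the whole vibrational spectrum with a single laser setting.

Rei{\ss}, Abich, Neuhauser, Wunderlich, and Toschek \cite{Rei02}
investigated Raman cooling of two $^{138}$Ba$^+$ ions near the
S$_{1/2}$-D$_{3/2}$ dark resonances. A random search over the laser
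parameters of their Lamb-Dicke model, at fixed magnetic field and
negative detunings, gave $\langle n\rangle=0.9$ for the stretch mode.
They left the true minimum open and did not optimize the other five
modes.

For one frequency the answer is now known. Cooling by
electromagnetically induced transparency (EIT), due to Morigi, Eschner,
and Keitel \cite{Mor00}, removes carrier scattering in a $\Lambda$
system. Evers and Keitel \cite{Eve04} added a third lower level. The
resulting tripod (``double EIT'') also cancels the heating sideband, so
that $\langle n\rangle=0$ in leading order. They noted that more lower
levels can do the same at several isolated frequencies. Cerrillo,
Retzker, and Plenio \cite{Cer10} obtained the cancellation with three
levels.

A large crystal, however, has a dense spectrum, and the frequencies of
soft modes may be uncertain. What matters then is the worst excitation
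in a band. Several modes have been cooled at once with $\Lambda$
systems \cite{Lec16}, tripods \cite{Fen20,Qia21}, and several probe
frequencies \cite{Zha22,Li26}. Scharnhorst {\em et al.} \cite{Sch18}
used two upper levels to place two bright resonances on separate modes.
Recent theory treats multilevel ions \cite{Fou25} and strong coupling
\cite{Kha26,Mor26}. These works analyze particular schemes. To our
knowledge, neither the lowest excitation attainable over a band nor the
level structure needed to reach it has been determined.

Here we solve this problem for cooling by running waves at a dark
resonance, within the rate theory of Refs.~\cite{Rei02,Mor00,Eve04}.
Section~\ref{sec:Theory} gives the rates for an arbitrary level scheme
and the mathematical tool we need. Section~\ref{sec:Ba} specializes the
rates to Ba$^+$. In Sec.~\ref{sec:Opt} we derive the main results: the
optimality of the tripod among schemes with one upper level
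[Eq.~(\ref{eq:dom})], the limit for these schemes
[Eq.~(\ref{eq:limit1})], and the limit for any number of upper levels
[Eq.~(\ref{eq:limitN})]. All numerical values that we add are
evaluations of closed formulas.

\section{Theory}
\label{sec:Theory}

\subsection{Collective motion}

In the Lamb-Dicke limit the normal modes are cooled independently. For
a mode of frequency $\nu$ one has \cite{Cir92,Rei02}
\begin{equation}
 \frac{d\langle n\rangle}{dt}=-W\langle n\rangle+A_+ ,\qquad
 W=A_--A_+ ,
\end{equation}
where $A_\pm=2[{\rm Re}\,S(\mp\nu)+D]$ and
\begin{equation}
 S(\omega)=\int_0^\infty\! dt\,e^{i\omega t}\langle F(t)F(0)\rangle ,
 \quad F=\sum_l\Omega_l\eta_l\sigma^y_l .
 \label{eq:S}
\end{equation}
We set $\hbar=1$. The transition $l$ has coupling $\Omega_l$,
Lamb-Dicke parameter (LDP) $\eta_l$, and spontaneous rate $2\gamma_l$,
and $\sigma_l^y=(\sigma^+_l-\sigma^-_l)/i$. The diffusion term $D$ is a
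linear combination of the upper-level populations. Averages refer to
the internal steady state of an ion at rest.

The stationary excitation is
\begin{equation}
 \langle n\rangle=\frac{r}{1-r},\qquad r(\nu)=\frac{A_+}{A_-}.
\end{equation}
Fix a band $a\le\nu\le b$ with $0<a<b$. We say that a scheme {\em cools
the band} if $W>0$ at every frequency in it. Its figure of merit is the
maximum $r_{\max}$ of $r$ over the band, or equivalently
$n_{\max}=r_{\max}/(1-r_{\max})$. The six modes of Ref.~\cite{Rei02}
span the band
\begin{equation}
 a=0.1936\times2\pi\ {\rm MHz},\quad b=1.7381\times2\pi\ {\rm MHz}.
 \label{eq:band}
\end{equation}

\subsection{Laser cooling at a dark resonance}
\label{sub:dark}

Consider $N$ stable lower levels and any finite number of upper levels.
Each upper level decays to the lower ones at the total rate $2\gamma$.
We assume the following.

(i) In a rotating frame the Hamiltonian is time independent,
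$H=H_g+H_e+V+V^\dagger$. The diagonal matrices $H_g$ and $H_e$ act on
the lower and upper levels, and $V$ maps lower to upper levels.

(ii) The fields are running waves. More precisely, vectors ${\bf q}_j$
can be assigned to the levels such that the light on the transition
$j\to\alpha$ has wave vector ${\bf q}_\alpha-{\bf q}_j$. With one wave
per transition this is automatic if the couplings form no closed loop.
It also holds for two lasers acting on Ba$^+$.

(iii) Exactly one eigenstate $|d\rangle$ of $H_g$ is dark,
$V|d\rangle=0$. Every upper level can decay into at least one of the
levels of which $|d\rangle$ is composed. We take the energy of
$|d\rangle$ as zero.

The steady state is then $|d\rangle\langle d|$. Indeed, the population
of $|d\rangle$ grows at the rate
$\sum_l2\gamma_l\langle d|\sigma_l^-\varrho\,\sigma_l^+|d\rangle$, so a
stationary $\varrho$ has no upper-level population. Stationarity now
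requires $V\varrho=0$ and $[H_g,\varrho]=0$, which leaves only
$|d\rangle$. In particular, $D=0$.

Let $K$ be the diagonal matrix with entries
${\bf q}_j\cdot{\bf e}/\sqrt{2m\nu}$, where ${\bf e}$ is the direction
of vibration and $m$ the ion mass. By (ii), $F=-i[K,H]$. Define a
number $\eta>0$ and a unit vector $|\chi\rangle$ by
\begin{equation}
 \big(K-\langle d|K|d\rangle\big)|d\rangle=\eta|\chi\rangle .
\end{equation}
(If the left side vanishes, there is no cooling.) Since $K$ commutes
with $H_g$, we have $H_g|\chi\rangle=0$ and
$F|d\rangle=i\eta V|\chi\rangle$. The vector $\chi$ does not depend on
$\nu$. Up to a sign it is also independent of ${\bf e}$, provided that
the differences of the ${\bf q}_j$ within the dark state are parallel.
This will be so in all schemes that we construct. Otherwise ${\bf e}$
is kept fixed.

For any $|\psi\rangle$, the jump terms of the master equation
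annihilate $|\psi\rangle\langle d|$. This operator therefore evolves by
left multiplication with $\exp(-iH_{\rm eff}t)$, where $H_{\rm eff}$ is
$H$ with $H_e$ replaced by $H_e-i\gamma$. By (iii), all states
orthogonal to $|d\rangle$ decay under this evolution. The regression
theorem gives
\begin{equation}
 S(\omega)=i\eta^2\langle\chi|V^\dagger
 (\omega-H_{\rm eff})^{-1}V|\chi\rangle .
\end{equation}
Resolvent expressions of this kind are known for particular schemes
\cite{Eve04,Sch18}. The upper-level block of the resolvent is
$(f+i\gamma)^{-1}$, with the Hermitian matrix
\begin{equation}
 f(\omega)=\omega-H_e-V(\omega-H_g)^{-1}V^\dagger .
\end{equation}
Taking the real part of $S$, we find $A_\mp=\eta^2R(\pm\nu)$, where
\begin{equation}
 R(\omega)=2\gamma\,\big\|[f(\omega)+i\gamma]^{-1}V\chi\big\|^2 .
 \label{eq:R1}
\end{equation}
At the poles of $f$ this is understood by continuity. Thus
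$r(\nu)=R(-\nu)/R(\nu)$.

A second form of $R$ uses the matrices
\begin{equation}
 C=(\omega-H_e+i\gamma)^{-1},\quad M=\omega-H_g-V^\dagger CV .
\end{equation}
We restrict $M$ to the space ${\cal G}$ of lower states orthogonal to
$|d\rangle$, which has dimension $N-1$. For real $\omega$ we have
${\rm Im}\langle x|M|x\rangle=\gamma\|CVx\|^2$. A null vector of $M$
would thus be a second dark eigenstate, so $M$ is invertible. Direct
multiplication shows $(f+i\gamma)CV=V(\omega-H_g)^{-1}M$. Together with
$H_g\chi=0$ this yields
\begin{equation}
 R(\omega)=2\gamma\,\omega^2\big\|CVM^{-1}\chi\big\|^2 .
 \label{eq:R2}
\end{equation}

\subsection{Zolotarev's extremal functions}

We use a classical result of Zolotarev \cite{Akh90,Bec17}. It underlies
the design of elliptic filters and has recently been applied to the
approximation of noise spectra by damped modes \cite{Xia26}. For each
$k\ge1$ there are numbers $a<c_1<\dots<c_k<b$ such that the modulus of
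\begin{equation}
 \beta_k(\nu)=\prod_{i=1}^k\frac{\nu-c_i}{\nu+c_i}
\end{equation}
takes its maximum on the band, $\rho_k$, at $a$, at $b$, and once
between any two neighboring zeros. The zeros are the numbers
$b\,{\rm dn}[(2i-1){\sf K}'/2k]$, $i=1,\dots,k$, where dn has modulus
$\sqrt{1-a^2/b^2}$. Here ${\sf K}'$ and ${\sf K}$ are the complete
elliptic integrals of this modulus and of $a/b$, respectively. The
Zolotarev number $\rho_k^2$ obeys \cite{Bec17}
\begin{equation}
 \rho_k^2\le4q^k,\qquad q=\exp(-2\pi{\sf K}/{\sf K}'),
 \label{eq:q}
\end{equation}
and the ratio of the two sides tends to one for large $k$.

The first two cases are elementary. Let $\nu_G=\sqrt{ab}$ and
$\nu_A=(a+b)/2$. For $k=1$ the zero is $\nu_G$. For $k=2$ the zeros
satisfy $c_1c_2=ab$ and $c_1+c_2=2\sqrt{\nu_A\nu_G}$, as one sees by
writing $\beta_2$ as a function of $\nu+ab/\nu$. The maxima are
\begin{equation}
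 \rho_1=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad
 \rho_2=\frac{\sqrt{\nu_A}-\sqrt{\nu_G}}{\sqrt{\nu_A}+\sqrt{\nu_G}} .
 \label{eq:rho12}
\end{equation}

We need the extremal property in a form that applies to sums of
squares, and obtain it by the usual alternation argument. Let $T$ be a
real polynomial of degree at most $2k$, with $T(\nu)\ge0$ and
$T(-\nu)>0$ on the band. Suppose that $T(\nu)/T(-\nu)<\rho_k^2$
throughout the band. Then
\[
 T(\nu)\prod_i(\nu+c_i)^2-T(-\nu)\prod_i(\nu-c_i)^2
\]
is negative at the $k+1$ maxima of $|\beta_k|$ and nonnegative at the
$k$ points $c_i$ between them. It has at least $2k$ positive zeros,
counted with multiplicity. But it is a nonzero odd polynomial of degree
at most $4k-1$, and can have only $2k-1$. Therefore
\begin{equation}
 \max_{a\le\nu\le b}\frac{T(\nu)}{T(-\nu)}\ge\rho_k^2 .
 \label{eq:alt}
\end{equation}

\section{The barium ion}
\label{sec:Ba}

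As in Ref.~\cite{Rei02}, let both lasers be polarized perpendicular to
the magnetic field $B$, and put $\omega_B=\mu_BB$. The eight-level
Hamiltonian splits into two tripods, which are connected only by
spontaneous emission. In one of them the sublevel P$(-\frac12)$ is
coupled to S$(\frac12)$, D$(\frac12)$, and D$(-\frac32)$, with
strengths $g_S$, $g_D$, and $h$. For linear polarization the
Clebsch-Gordan coefficients give $h^2=3g_D^2$. If the 650-nm beam is
sent along $B$ with elliptical polarization, $h/g_D$ can be chosen
freely.

The Land\'e factors of S$_{1/2}$, P$_{1/2}$, and D$_{3/2}$ are $2$,
$\frac23$, and $\frac45$. Hence S$(\frac12)$ and D$(\frac12)$ form a
dark state when the detunings obey
$\Delta_{650}=\Delta_{493}+\frac35\omega_B$. The other four lower
levels are then coupled to the light and lie at $-2$, $-\frac85$,
$-\frac45$, and $\frac45$ times $\omega_B$. Both P sublevels decay to
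S$(\frac12)$, so (iii) holds. Only the tripod containing the dark state
enters Eq.~(\ref{eq:R1}), which becomes
\begin{gather}
 R(\omega)=\frac{2\gamma G^2}{\gamma^2+f(\omega)^2},
 \label{eq:Rs}\\
 f(\omega)=\omega+\Delta-\frac{G^2}{\omega}-\frac{h^2}{\omega+p}.
 \label{eq:tripod}
\end{gather}
Here $G^2=g_S^2+g_D^2$, $p=\frac85\omega_B$, and
$\Delta=\Delta_{493}+\frac43\omega_B$. Further,
$\eta=|\delta\eta|\,g_Sg_D/G^2$, where
$\delta\eta=\eta_{493}-\eta_{650}$ is the difference of the signed
LDPs.

At this resonance the eight-level model thus has exactly the rates of
Evers and Keitel \cite{Eve04}. Their cancellation $A_+=0$ occurs at
$p=\nu$, for either sign of $\Delta$. For the stretch mode of
Ref.~\cite{Rei02} this means $B=77.6\ \mu$T. Once the field may be
varied, the single-mode minimum of that model is zero.

For a band it is better to describe the tripod by the zeros of $f$,
\begin{equation}
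 f(\omega)=\frac{(\omega+L)(\omega+s)(\omega-z)}{\omega(\omega+p)},
 \label{eq:fact}
\end{equation}
with $0<s<p<L$ and $z>0$. Partial fractions give
\begin{gather}
 \Delta=L+s-z-p,\qquad G^2=Lsz/p,\nonumber\\
 h^2=(L-p)(p-s)(p+z)/p .
 \label{eq:par}
\end{gather}
With elliptical polarization, the two lasers and the magnetic field can
produce every function of the form (\ref{eq:fact}).

\section{Optimization of laser cooling}
\label{sec:Opt}

\subsection{One upper level: reduction to a tripod}
\label{sub:red}

Take any scheme with one upper level that cools the band. By (iii), the
null space of $H_g$ is spanned by $d$ and $\chi$. The other lower
levels have distinct energies $\epsilon_j\ne0$ and couplings $g_j\ne0$.
Equation (\ref{eq:Rs}) holds with $G=\|V\chi\|$ and
\begin{equation}
 f(\omega)=\omega+\Delta-\frac{G^2}{\omega}
 -\sum_{j=3}^N\frac{|g_j|^2}{\omega-\epsilon_j}.
\end{equation}
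This function increases between its poles. Its zeros $z_i$ are
therefore real and simple, and they alternate with the poles. In
product form,
\begin{equation}
 -\frac{\omega f(\omega)}{G^2}
 =\frac{\prod_i(1-\omega/z_i)}{\prod_j(1-\omega/\epsilon_j)} .
 \label{eq:prod}
\end{equation}

Let $E$ be the set of real $t$ with $tf(t)>0$. It avoids a neighborhood
of the origin and consists of finitely many intervals. Each starts at a
zero and extends away from the origin, to the next pole or to infinity.
Integrating $\omega/[t(\omega-t)]=1/t+1/(\omega-t)$ over each interval
and comparing with Eq.~(\ref{eq:prod}), we obtain
\begin{equation}
 \ln\frac{|\omega f(\omega)|}{G^2}
 ={\rm P}\!\!\int_E\frac{\omega}{\omega-t}\,d\mu ,\qquad
 d\mu=\frac{dt}{|t|},
 \label{eq:exp}
\end{equation}
where P denotes the principal value. This is a special case of the
exponential representation of Herglotz functions \cite{Aro56}. Since
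$f(\omega)/\omega\to1$ at infinity, Eq.~(\ref{eq:prod}) also gives
$G^2=\prod|z_i|/\prod|\epsilon_j|$, that is,
\begin{equation}
 \ln G^2=2\ln\tau-\mu\big(E\cap[-\tau,\tau]\big)
 \label{eq:norm}
\end{equation}
for all sufficiently large $\tau$.

The condition $W>0$ excludes poles of $f$ from $[a,b]$, since $A_-$
would vanish there. It excludes zeros from $[-b,-a]$, since $R(-\nu)$
would take the largest value that Eq.~(\ref{eq:Rs}) allows. So $f$
changes sign at most once in each of these two intervals: upward at a
zero in the first, downward at a pole in the second. Apart from end
points,
\[
 E\cap[a,b]=[z,b],\qquad E\cap[-b,-a]=[-p,-a]
\]
for some $z$ and $p$ in $[a,b]$. The values $a$ and $b$ cover the cases
without a sign change.

We now rearrange $E$ outside these two intervals, keeping its weight.
Define $s\le a$ and $L\ge b$ by
\begin{align}
 \ln(a/s)&=\mu\{t\in E:\ |t|<a\},\nonumber\\
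 \ln(L/b)&=\mu\{t\notin E:\ |t|>b\}.
\end{align}
Both right sides are finite. Let $\tilde f$ be the function
(\ref{eq:fact}) with these values of $L,s,z,p$. If $s=p$ or $L=p$, a
factor cancels and the tripod reduces to a $\Lambda$ system. The set
belonging to $\tilde f$ is
\[
 \tilde E=(-\infty,-L)\cup(-p,-s)\cup(z,\infty).
\]
The difference of indicator functions $\sigma=1_E-1_{\tilde E}$
vanishes for $a<|t|<b$. By construction, $\int\sigma\,d\mu$ vanishes
over $|t|<a$ and over $|t|>b$ separately. Equation (\ref{eq:norm}) then
shows that $\tilde f$ has the same $G$ as $f$. We may keep the two
waves that create the dark state, with their strengths and directions,
so that $\eta$ is also unchanged.

For $a<|\omega|<b$, Eq.~(\ref{eq:exp}) gives
\begin{equation}
 {\rm sgn}(\omega)\ln\left|\frac{f(\omega)}{\tilde f(\omega)}\right|
 =\int\sigma\varphi\,d\mu,\quad \varphi(t)=\frac{|\omega|}{\omega-t}.
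 \label{eq:diff}
\end{equation}
In the region $|t|<a$ we may replace $\varphi$ by
$\varphi-\varphi(-s)$. There $\varphi$ is increasing, while
$\sigma\le0$ for $t<-s$ and $\sigma\ge0$ for $t>-s$. The integrand is
thus nonnegative.

In the region $|t|>b$ we may replace $\varphi$ by
$\varphi-\varphi(-L)$. On $(-L,-b)$ this difference and $\sigma$ are
both nonnegative. For $t<-L$ both are nonpositive. For $t>b$ both are
again nonpositive, because $\varphi(t)<0<\varphi(-L)$.

Hence Eq.~(\ref{eq:diff}) is nonnegative. It follows that
$|\tilde f(\nu)|\le|f(\nu)|$ and $|\tilde f(-\nu)|\ge|f(-\nu)|$. By
Eq.~(\ref{eq:Rs}) and continuity,
\begin{equation}
 \tilde A_-(\nu)\ge A_-(\nu),\quad \tilde A_+(\nu)\le A_+(\nu)
 \quad(a\le\nu\le b).
 \label{eq:dom}
\end{equation}
{\em For every scheme with one upper level that cools the band, there
is a tripod or $\Lambda$ system with the same dark state and the same
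$G$ that is at least as fast and at least as cold at every frequency of
the band.}

No limit of large detuning or weak driving was taken. The conclusion
also holds in the presence of a background heating rate $A_0(\nu)$, for
which $\langle n\rangle=(A_++A_0)/W$. The replacement may require a
different detuning and a stronger third wave. The multiple-EIT schemes
of Ref.~\cite{Eve04} do not contradict Eq.~(\ref{eq:dom}). Between two
frequencies at which they cancel the heating, $f(-\nu)$ has a zero, and
a mode at that frequency is not cooled.

\subsection{One upper level: lowest excitation}

It remains to optimize Eq.~(\ref{eq:fact}). Wherever $r<1$,
\begin{equation}
 r(\nu)=\frac{\gamma^2+f(\nu)^2}{\gamma^2+f(-\nu)^2}
 \ge\frac{f(\nu)^2}{f(-\nu)^2},
 \label{eq:r}
\end{equation}
and
\begin{equation}
 \left|\frac{f(\nu)}{f(-\nu)}\right|=
 \left|\frac{L+\nu}{L-\nu}\,\frac{\nu+s}{\nu-s}\right|\,
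 \left|\frac{(\nu-p)(\nu-z)}{(\nu+p)(\nu+z)}\right| .
 \label{eq:ratio}
\end{equation}
The first factor is at least one. Equation (\ref{eq:alt}) with
$T=(\nu-p)^2(\nu-z)^2$ therefore gives $r_{\max}\ge\rho_2^2$.

Conversely, take $p$ and $z$ to be the two zeros of $\beta_2$, and let
$s\to0$ and $L\to\infty$. The first factor in Eq.~(\ref{eq:ratio})
tends to one uniformly on the band. Moreover,
$|f(-\nu)|\ge(L-b)(1-s/a)\,2a/b\to\infty$, so $\gamma$ drops out of
Eq.~(\ref{eq:r}). Thus $r\to\beta_2^2$ uniformly. With
Eq.~(\ref{eq:rho12}) we arrive at
\begin{equation}
 \inf n_{\max}=
 \frac{(\sqrt{\nu_A}-\sqrt{\nu_G})^2}{4\sqrt{\nu_A\nu_G}} .
 \label{eq:limit1}
\end{equation}
{\em This is the exact limit for all schemes with one upper level.} It
holds for every linewidth and does not improve beyond three lower
levels. By Sec.~\ref{sec:Ba}, a Ba$^+$ ion driven by its two usual
lasers can approach it.

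The same argument gives the limits of the established prescriptions. A
$\Lambda$ system has $f=(\omega+L)(\omega-z)/\omega$. Its limit is
$r_{\max}=\rho_1^2$, which is Eq.~(\ref{eq:limit1}) with $b$ and $a$ in
place of $\nu_A$ and $\nu_G$. The double-EIT conditions of
Ref.~\cite{Eve04} amount to $p=z$, for which the limit is
$r_{\max}=\rho_1^4$. For the band (\ref{eq:band}), separating $p$ from
$z$ gains a factor of four over the latter (Table~\ref{tab:limits}).

\subsection{Several upper levels}

Now let the number of upper levels be arbitrary, and consider a scheme
that cools the band. Let $R_0$ be Eq.~(\ref{eq:R1}) with $f$ replaced
by $f-\omega$. The two matrices have the same eigenvectors, and an
eigenvalue $x$ enters Eq.~(\ref{eq:R1}) through $1/(x^2+\gamma^2)$. The
logarithmic derivative of this function is at most $1/\gamma$ in
modulus. Hence
\begin{equation}
 e^{-|\omega|/\gamma}R_0\le R\le e^{|\omega|/\gamma}R_0 .
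 \label{eq:comp}
\end{equation}

The derivation of Eq.~(\ref{eq:R2}) applies to $R_0$ if $C$ is replaced
by the constant matrix $C_0=(i\gamma-H_e)^{-1}$. The corresponding
$M_0$ is $\omega$ minus a constant matrix of size $N-1$. By Cramer's
rule,
\begin{equation}
 R_0(\omega)=\frac{\omega^2\,\Pi(\omega)}{|\det M_0(\omega)|^2},
\end{equation}
where $\Pi=2\gamma\|C_0V\,{\rm adj}(M_0)\chi\|^2$ is a nonnegative
polynomial of degree at most $2N-4$, and adj denotes the adjugate. It
follows that $R_0(-\nu)/R_0(\nu)=T(\nu)/T(-\nu)$ with
\[
 T(\nu)=\Pi(-\nu)\,|\det M_0(\nu)|^2 .
\]
The degree of $T$ is at most $2(2N-3)$, and $T(-\nu)>0$ on the band
because $A_->0$. Equations (\ref{eq:alt}) and (\ref{eq:comp}) give
\begin{equation}
 r_{\max}\ge e^{-2b/\gamma}\rho_{2N-3}^2 .
 \label{eq:lower}
\end{equation}

Two upper levels suffice to approach $\rho_{2N-3}^2$. One of them is
detuned so far that it only produces light shifts, and the other does
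the scattering. Give them the energies $-\Delta_1$ and $-\Delta_2$, and
set
\begin{equation}
 V=\sqrt{\Delta_1}\,|e_1\rangle\langle u|
  +\sqrt{\Delta_2}\,|e_2\rangle\langle w|
 \label{eq:V}
\end{equation}
with fixed vectors $u,w$ in ${\cal G}$. With
$\theta_\alpha=\Delta_\alpha/(\omega+\Delta_\alpha+i\gamma)$ we have
$M=\omega-H_g-\theta_1uu^\dagger-\theta_2ww^\dagger$, and
Eq.~(\ref{eq:R2}) reads
\begin{align}
 R=\frac{2\gamma\omega^2}{\Delta_2|\det M|^2}
 \Big[&|\theta_2\,w^\dagger{\rm adj}(M)\chi|^2\nonumber\\
 &+\frac{\Delta_2}{\Delta_1}|\theta_1\,u^\dagger{\rm adj}(M)\chi|^2\Big].
\end{align}
Let $\Delta_2\to\infty$ and $\Delta_1/\Delta_2\to\infty$. Then
$M\to\omega-J$ uniformly for $|\omega|\le b$, where
$J=H_g+uu^\dagger+ww^\dagger$. The determinant tends to $Q$ and the
bracket to $|P|^2$, with
\begin{equation}
 Q(\omega)=\det(\omega-J),\qquad
 \frac{P(\omega)}{Q(\omega)}=w^\dagger(\omega-J)^{-1}\chi .
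 \label{eq:PQ}
\end{equation}
If $P(\nu)Q(-\nu)$ has no zero in the band, then
\begin{equation}
 r(\nu)\to\left|\frac{P(-\nu)\,Q(\nu)}{P(\nu)\,Q(-\nu)}\right|^2
 \label{eq:rlim}
\end{equation}
uniformly on the band. Divide the zeros of $\beta_{2N-3}$ into two
groups, $z_1,\dots,z_{N-1}$ and $y_1,\dots,y_{N-2}$. The limit
(\ref{eq:rlim}) applies, and equals $\beta_{2N-3}^2$, if
\begin{equation}
 Q=\prod_j(\omega-z_j),\qquad P\propto\prod_i(\omega+y_i).
 \label{eq:target}
\end{equation}

These polynomials are realized as follows. In an orthonormal basis of
${\cal G}$ take $J={\rm diag}(z_j)$ and $w=\varepsilon(1,\dots,1)$.
Choose $\varepsilon>0$ so small that $J'=J-ww^\dagger$ is positive
definite. Let $\chi$ be the unit vector with
\[
 \chi_j\propto\prod_i(z_j+y_i)\Big/\prod_{l\ne j}(z_j-z_l).
\]
By partial fractions, Eq.~(\ref{eq:PQ}) then gives
Eq.~(\ref{eq:target}). Finally put
\begin{equation}
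 u=\frac{J'\chi}{\sqrt{\chi^\dagger J'\chi}},\qquad
 H_g=J'-uu^\dagger ,
\end{equation}
so that $H_g\chi=0$ and $J$ has the required form.

Adjoin a state $|d\rangle$ of zero energy. As the bare lower levels
take $(|d\rangle\pm|\chi\rangle)/\sqrt2$ and $N-2$ further orthonormal
eigenvectors of $H_g$. The eigenvalues fix the two-photon detunings,
and Eq.~(\ref{eq:V}) fixes the couplings. Assign the wave vectors
$\pm{\bf q}$ to the first two levels and arbitrary ones to the rest.
Then $K|d\rangle\propto|\chi\rangle$, as needed. Let both upper levels
decay into the first two. A further dark eigenstate could be taken in
${\cal G}$ and would be an eigenvector of $J$ orthogonal to $w$. None
exists, because the $z_j$ are distinct. Conditions (i)--(iii) are
therefore met.

Together with Eq.~(\ref{eq:lower}), this proves for every $N\ge2$
\begin{equation}
 e^{-2b/\gamma}\,\rho_{2N-3}^2\;\le\;\inf r_{\max}\;\le\;\rho_{2N-3}^2 .
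 \label{eq:limitN}
\end{equation}
The infimum runs over all schemes with $N$ lower levels that obey
(i)--(iii) and cool the band. {\em For $\gamma/b\to\infty$ the two
bounds coincide, and two upper levels are as good as any larger
number.} For Ba$^+$, with $\gamma\approx10\times2\pi$ MHz, and the band
(\ref{eq:band}), they differ by a factor of $1.4$. By
Eq.~(\ref{eq:q}), each additional lower level reduces the limit by
about $q^2$, which is $1/250$ for this band.

The general construction contains closed loops of couplings, whose
phases must be controlled. For $N=3$ the same limit is reached by the
open chain $1$--$e_1$--$2$--$e_2$--$3$, driven by four waves with
$H_g=0$. Let $c_1<c_2<c_3$ be the zeros of $\beta_3$, and put $x=c_1$
and $y=(c_3-c_1)/2$. In the basis of the bare levels choose
\[
 u=(\sqrt x,\sqrt y,0),\qquad w=(0,\sqrt y,\sqrt x).
\]
The only dark state is $d\propto(\sqrt y,-\sqrt x,\sqrt y)$. Arrange
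the beams such that the wave-vector differences of the two $\Lambda$
links obey ${\bf q}_1-{\bf q}_2=\kappa\,({\bf q}_3-{\bf q}_2)$.

Let $U$ be the matrix with rows $u$ and $w$. Then $J=U^\dagger U$ and
$U\chi\propto(\kappa,1)$. The matrix $UU^\dagger$ has diagonal elements
$x+y$ and off-diagonal elements $y$. From
$U(\omega-U^\dagger U)^{-1}=(\omega-UU^\dagger)^{-1}U$ we get
\begin{equation}
 \frac{P}{Q}\propto\frac{\omega-x-y+\kappa y}{(\omega-c_1)(\omega-c_3)} .
\end{equation}
The numerator equals $\omega+c_2$, and hence $r\to\beta_3^2$, if
\begin{equation}
 \kappa=\frac{c_1+2c_2+c_3}{c_3-c_1}.
 \label{eq:kappa}
\end{equation}
For the band (\ref{eq:band}), the $c_i/2\pi$ are $0.229$, $0.580$, and
$1.471$ MHz, and $\kappa=2.30$.

This chain of levels, with its two bright resonances, is the one used
by Scharnhorst {\em et al.} \cite{Sch18}. The new ingredients are the
very unequal detunings and the condition (\ref{eq:kappa}), which
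together create a zero of the heating rate inside the band. For
$\Delta_1=\Delta_2$, diagonalizing $VV^\dagger$ turns Eq.~(\ref{eq:R1})
for the chain into a sum of two $\Lambda$ spectra, which has no such
zero.

\begin{table}
\caption{Limiting values of the largest phonon number in the band
(\ref{eq:band}). The first three entries are exact infima. The last two
are approached by the schemes constructed here and exceed the infima by
at most a factor of $1.4$.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $r_{\max}$ & $n_{\max}$\\ \hline
$\Lambda$ system \cite{Mor00} & $\rho_1^2$ & $0.333$\\
Double EIT, $p=z$ \cite{Eve04} & $\rho_1^4$ & $0.066$\\
One upper level, any $N\ge3$ & $\rho_2^2$ & $0.0163$\\
Two upper levels, $N=3$ & $\rho_3^2$ & $0.0010$\\
Two upper levels, $N=4$ & $\rho_5^2$ & $4\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Finite parameters for two barium ions}

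The limits in Table~\ref{tab:limits} are approached at the expense of
speed. For the tripod, $W$ scales as $s/L$ away from the bright
resonance. Much of the gain is nevertheless available at finite
parameters and with linear polarizations.

In units of $2\pi$ MHz take $\gamma=10$, $L=100$, $s=0.08$, $p=0.24$,
and $z=1.15$. Equation (\ref{eq:par}) with $h^2=3g_D^2$ gives
$g_S=2.74$, $g_D=5.55$, $\Delta_{493}=98.49$, and
$\Delta_{650}=98.58$. The field is $B=10.7\ \mu$T.
Table~\ref{tab:modes} lists the values that follow from
Eq.~(\ref{eq:Rs}). All six modes have $\langle n\rangle<0.036$ at once,
compared with $0.9$ for the one mode optimized in Ref.~\cite{Rei02}.
Any $\Lambda$ system at its dark resonance leaves one of the two
extreme modes with $\langle n\rangle>0.33$, because
$|\nu-z|/(\nu+z)\ge\rho_1$ at $\nu=a$ or at $\nu=b$.

\begin{table}
\caption{Leading-order excitation and cooling rate for one setting of
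the two lasers. The mode labels and frequencies (in MHz) are those of
Ref.~\cite{Rei02}. The rates are in $10^6\,{\rm s}^{-1}$.}
\label{tab:modes}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Mode & $\tilde y$ & $\tilde z$ & $X$ & $Y$ & $Z$ & $\tilde x$\\ \hline
$\nu/2\pi$ & 0.1936 & 0.3191 & 1.0035 & 1.0220 & 1.0530 & 1.7381\\
$\langle n\rangle$ & 0.035 & 0.018 & 0.0040 & 0.0035 & 0.0027 & 0.035\\
$W/\delta\eta^2$ & 0.0075 & 0.021 & 2.9 & 3.4 & 4.5 & 0.67\\
\end{tabular}
\end{ruledtabular}
\end{table}

These values belong to the ideal model. They require phase-locked
lasers, as in Ref.~\cite{Sch18}, and do not survive the drifts of 1 MHz
also considered in Ref.~\cite{Rei02}. With counterpropagating beams the
softest mode has $\delta\eta=0.18$ and $W\approx240\ {\rm s}^{-1}$, so
its background heating must stay below a few quanta per second. In that
geometry the center-of-mass rates become comparable to the decay rate
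$2\gamma/f'(-s)\approx10^4\ {\rm s}^{-1}$ of the dressed state at $-s$.
Terms of higher order in the LDPs, which we have not calculated, may
then be appreciable. A smaller angle between the beams restores the
separation of time scales and slows the cooling of all modes.

\section{Conclusion}
\label{sec:Conc}

We have determined the limits of dark-resonance cooling for a band of
vibrational frequencies. With one upper level, a tripod is optimal in
rate and temperature together, and the lowest worst-case excitation
depends only on the arithmetic and geometric means of the band edges.
The Zeeman structure of Ba$^+$ supplies this tripod without an
additional laser, as does that of Ca$^+$ and Sr$^+$.

To go lower, a second upper level is necessary and sufficient. The
limit then falls exponentially with the number of lower levels, and
Eq.~(\ref{eq:limitN}) fixes it exactly for a broad optical transition.
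For the band of Ref.~\cite{Rei02}, a five-level chain lies a factor of
16 below every scheme with one upper level, and a factor of more than
300 below three-level EIT cooling.

The results hold to leading order in the LDPs, for time-independent
running-wave schemes with a unique dark state. The lower bounds do not
cover operation away from the dark resonance, standing waves, or
several frequencies on one transition \cite{Zha22}. The constructions
with two upper levels assume independently adjustable couplings, and we
have not matched them to a particular ion with its spectator levels.

\end{document}
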